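# First and second sound in a uniform Bose gas at arbitrary frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theory of first and second sound in a dilute uniform Bose gas to all values of $\omega\tau$. Starting from the kinetic equation for Bogoliubov excitations with the full collision integral, we obtain the density response near the Bogoliubov frequency. Its relative error vanishes with the gas parameter, uniformly in $\omega\tau$. The Bogoliubov mode continues into first sound below a unique temperature $T_*$ and into second sound above it. At $T_*$ the hybridization gap closes at an exceptional point already for $\omega\tau\sim(na^3)^{1/4}$. At temperatures of order $T_{BEC}$, we prove within Hartree-Fock kinetic theory that the second sound line persists at every collision rate.

## I. Introduction

A Bose-condensed gas carries two sound waves when collisions are frequent, but only the Bogoliubov mode when they are rare. Griffin and Zaremba (GZ) [1] calculated the two hydrodynamic velocities of a uniform gas with $gn\ll k_BT$, where $g=4\pi\hbar^2a/m$. The lower velocity agrees with the collisionless one. Following Ref. [2], they concluded that second sound is the low-frequency continuation of the Bogoliubov mode. This argument compares two limits and leaves open what happens between them. The conclusion also cannot hold at all temperatures, since the two sounds exchange roles at an avoided crossing [3].

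Verney, Pitaevskii and Stringari [4] located this crossing numerically at $k_BT\approx0.6\,gn$ and showed that the gap scales as $(na^3)^{1/4}$. Both sounds have since been observed at higher temperatures [5]. Kinetic calculations of the hydrodynamic damping [6] indicate that the long-lived mode changes identity at the crossing, and that both modes are short-lived there. Hiyane, Watabe and Nikuni [7] studied intermediate frequencies numerically, using a Hartree-Fock spectrum and a relaxation-time approximation. At $gn=0.3k_BT_{BEC}$ they found that the second sound peak disappears in the crossover.

In the present paper we settle the continuation problem for weak coupling, without approximating the collision integral. Theorem 1 holds at any fixed $k_BT/gn$. It gives the position and width of the Bogoliubov line at all $\omega\tau$, and contains the hydrodynamic [4] and collisionless [8] results as limits. It also shows that the avoided crossing survives only in a vanishing fraction of the hydrodynamic region. Theorem 2 proves the GZ assertion at fixed $T/T_{BEC}$.

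We take the standard linearized kinetic equations [9–11] as given. Their use at arbitrary $\omega\tau$, and the resonance of sound with collective motion of a phonon gas, are familiar from liquid helium [9,12]. Exceptional points of coupled damped modes are reviewed in Ref. [13]. Our proofs use the usual separation of collision invariants [14], and a Hilbert-Schmidt decomposition like that of Ref. [15] for collinear phonons. What is new here is the uniform control of the response and its consequences for the two sounds.

Section II states the equations and the main result. Sections III and IV establish the equilibrium and collision properties needed for its proof, which occupies Sections V and VI. Section VII treats $T\sim T_{BEC}$.

## II. Coupled equations for the superfluid and the excitations

We use units $\hbar=m=k_B=gn=1$, so that the Bogoliubov velocity is 1. The two parameters are
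$$t=k_BT/gn,\qquad \eta=1/n=(4\pi)^{3/2}(na^3)^{1/2}.$$
The excitations have
$$\varepsilon=p\sqrt{1+p^2/4},\qquad v=\frac{d\varepsilon}{dp},\qquad b=n\frac{\partial\varepsilon}{\partial n}=\frac{p^2}{2\varepsilon}.$$
With $f=(e^{\varepsilon/t}-1)^{-1}$ and $w=f(1+f)/t$, define
$$\langle\phi,\psi\rangle=\int\frac{d^3p}{(2\pi)^3}\,w\,\bar\phi\,\psi .$$

Apply a potential $Ue^{i(kx-\omega\tau')}$, where $\tau'$ is time. Let $\rho=\delta n/n$, and let $V$ be the superfluid velocity. The distribution function is written as the Bose function of the local energy $\varepsilon+p_xV$, plus $w\phi$. Thus $\delta f=w(\phi-b\rho-p_xV)$. Collision rates are of order $\eta$, and we put
$$z=\omega/k,\qquad \kappa=k/\eta\sim\omega\tau .$$
The continuity, superfluid and Boltzmann equations [9,10] become
$$
\begin{aligned}
z\rho&=\sigma V+\eta\langle p_x,\phi\rangle,\\
zV&=c_T^2\rho+\eta\langle b,\phi\rangle+U,\\
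(z-v_x+iL/\kappa)\phi&=z(b\rho+p_xV).
\end{aligned}\tag{1}
$$
Here $\sigma=1-\eta q^2$ is the superfluid fraction, with $q=\|p_x\|$. The isothermal velocity is given by $c_T^2=1+\eta\alpha$, where
$$\alpha=\frac{2}{\pi^2}-\int\frac{d^3p}{(2\pi)^3}\frac{b^2f}{\varepsilon}-\|b\|^2 .$$
The first term is the Lee-Huang-Yang correction. The operator $L$ describes Beliaev and Landau processes, ${\bf p}_1+{\bf p}_2\leftrightarrow{\bf p}_3$:
$$\langle\phi,L\phi\rangle=\frac{\pi}{t}\int\frac{d^3p_1d^3p_2}{(2\pi)^6}M^2\,\delta(\varepsilon_1+\varepsilon_2-\varepsilon_3)f_1f_2(1+f_3)\,|\phi_1+\phi_2-\phi_3|^2,\tag{2}$$
$$M=\frac{3b_1b_2b_3+b_1+b_2-b_3}{2\sqrt{b_1b_2b_3}} .$$
These equations omit four-excitation collisions, which are of higher order in $\eta$, and quantum pressure, which is unimportant for $\kappa\ll\eta^{-1/2}$.

For $\mathrm{Im}\,z>0$, let $G=(z-v_x+iL/\kappa)^{-1}$. Define $G_{bb}=\langle b,Gb\rangle$, $G_{bp}=\langle b,Gp_x\rangle=G_{pb}$ and $G_{pp}=\langle p_x,Gp_x\rangle$. Eliminating $\phi$ and $V$ gives the density response $\chi=\delta n/U$:
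$$g\chi=\frac{\sigma+\eta zG_{pp}}{F},\qquad F=z^2(1-\eta G_{bp})^2-(c_T^2+\eta zG_{bb})(\sigma+\eta zG_{pp}).\tag{3}$$

We need a few quantities to state the result. Put
$$e_1=\frac{\varepsilon}{\|\varepsilon\|},\quad e_2=\frac{p_x}{q},\quad u_T=\langle e_1,v_xe_2\rangle,\quad u_0^2=\sigma u_T^2,\quad \Theta=\langle e_1,b\rangle+qu_T>0 .$$
The two-fluid velocities $u_1>u_2$ are the positive roots of
$$(z^2-c_T^2)(z^2-u_0^2)-\eta\Theta^2z^2=0.\tag{4}$$
Section III shows that $u_T(t)-1$ changes sign exactly once, at a temperature $t_*$. Define
$$u_B=u_1\quad(t<t_*),\qquad u_B=u_2\quad(t>t_*).$$

Let $P$ be the orthogonal projector on the collision invariants $\varepsilon,{\bf p}$. Put $P_\perp=1-P$ and $A=b+p_x$. Finally, define
$$
\begin{aligned}
\Sigma(t,\kappa)&=\tfrac12\left[\alpha-q^2+\langle A,GA\rangle_{z=1+i0}\right],\\
D&=\tfrac12\sum_{i=1,2}\langle j_i,L^{-1}j_i\rangle,&& j_i=P_\perp v_xe_i,\\
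D_B&=\tfrac12\langle j_B,L^{-1}j_B\rangle,&& j_B=A-(1-v_x)(1-Pv_xP)^{-1}PA\quad(t\ne t_*).
\end{aligned}\tag{5}
$$
The coefficient $D$ combines the heat conduction and viscosity of the excitation gas.

**Theorem 1.** *The function $\Sigma$ is continuous for $t>0$ and $0<\kappa\le\infty$, and $\mathrm{Im}\,\Sigma<0$. The coefficients $D$ and $D_B$ are finite and positive. Let $t$ stay in a compact interval $J\subset(0,\infty)$, and let $\eta\to0$ and $z\to1$ with $\mathrm{Im}\,z>0$.*

*(a) If $\kappa$ is bounded away from zero, then*
$$g\chi=\frac{1+o(1)}{2\,[z-1-\eta\Sigma(t,\kappa)]}.\tag{6}$$

*(b) If $\kappa\to0$ and $t$ is bounded away from $t_*$, then*
$$g\chi=\frac{1+o(1)}{2\,[z-u_B+i\eta\kappa D_B]}.\tag{7}$$

*(c) If $\kappa\to0$ and $t\to t_*$, then*
$$g\chi=\frac{z-u_0+i\kappa D}{2\,[(z-u_1)(z-u_2)+i\kappa D(z-1)]}\,[1+o(1)].\tag{8}$$

*No relation is assumed among the rates at which these limits are taken. In particular, the estimates are uniform as $\mathrm{Im}\,z\downarrow0$.*

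Every sequence of parameters has a subsequence in one of the three cases. Below, "pole" means a pole of these rational approximations. The operator $L$ has no spectral gap, and we do not continue $\chi$ itself below the real axis.

*Continuation of the Bogoliubov mode.* For $t\neq t_*$ we shall find
$$\Sigma(t,\kappa)=\Sigma(t,0)-i\kappa D_B+o(\kappa),\qquad \Sigma(t,0)=\frac12\left[\alpha+\frac{\Theta^2}{1-u_T^2}\right].\tag{9}$$
Equation (4) gives $u_B=1+\eta\Sigma(t,0)+O(\eta^2)$. Parts (a) and (b) therefore combine into one formula, uniform in $0<\kappa<\infty$:
$$g\chi=\frac{1+o(1)}{2(z-z_B)},\qquad z_B=u_B+\eta\,[\Sigma(t,\kappa)-\Sigma(t,0)].\tag{10}$$
There is a single line at every $\omega\tau$, with relative width $O(\eta)$. Its residue $1/2$ is the value that saturates the $f$-sum rule. As $k\to0$ it becomes first sound if $t<t_*$ and second sound if $t>t_*$.

*Closing of the gap.* Put
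$$x=z-1,\qquad s=u_1+u_2-2,\qquad \Gamma=\kappa D,\qquad h^2=(u_1-1)(1-u_2).$$
The bracket in the denominator of (8) is
$$Q=x^2-(s-i\Gamma)x-h^2 .\tag{11}$$
Section III gives $s=u_T-1+O(\eta)$ and $h^2=\frac14\eta\Theta^2[1+o(1)]$ as $t\to t_*$.

For $s\neq0$, $Q$ has no purely imaginary root. The root that starts from first sound at $\Gamma=0$ thus keeps $\mathrm{Re}\,x>0$, and the other keeps $\mathrm{Re}\,x<0$. At large $\Gamma$ the long-lived root is $x\simeq-h^2/(s-i\Gamma)$. It descends from first sound if $s<0$ and from second sound if $s>0$.

The switch occurs at $s=0$, where $t=t_*+O(\eta)$ and
$$x_\pm=-\frac{i\Gamma}{2}\pm\sqrt{h^2-\frac{\Gamma^2}{4}} .$$
The two sounds coalesce at the exceptional point $\Gamma=2h$. In ordinary units, with $\xi=(4\pi na)^{-1/2}$, this happens at
$$k_*\xi=(4\pi)^{9/4}\,\frac{\Theta(t_*)}{D(t_*)}\,(na^3)^{3/4}\,[1+o(1)].\tag{12}$$
The corresponding $\omega\tau$ is only of order $(na^3)^{1/4}$. For $s=0$ and $x,\Gamma$ of order $h$, Eq. (8) gives the line shape
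$$-\mathrm{Im}\,g\chi\simeq\frac{\Gamma h^2/2}{(x^2-h^2)^2+\Gamma^2x^2}.$$
It has two peaks only for $k<k_*/\sqrt2$, and is a squared Lorentzian at $k_*$. There the relative damping is of order $\eta^{1/2}$, compared with $O(\eta)$ away from $t_*$. For $k_*\ll k\ll\eta$, the long-lived mode decays at the rate $\eta^2\Theta^2/4D$, independent of $k$.

## III. Equilibrium properties in the Bogoliubov approximation

We first show that the crossing is unique. Angular averaging gives
$$u_T^2=\frac13\,\frac{\langle\varepsilon,vp\rangle}{\|\varepsilon\|^2}\,\frac{\langle\varepsilon,vp\rangle}{\|p\|^2}.$$
The first ratio is the mean of $pv/\varepsilon=(1+p^2/2)/(1+p^2/4)$ with weight $\varepsilon^2w$. The second is the mean of $\varepsilon v/p=1+p^2/2$ with weight $p^2w$. Both functions increase strictly with $p$, and so does
$$\partial_t\ln w=-\frac1t+\frac{\varepsilon}{t^2}\coth\frac{\varepsilon}{2t}.$$
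The $t$-derivative of each mean is the covariance of two increasing functions, and is therefore positive. Hence $u_T'>0$. Since $u_T^2\to1/3$ as $t\to0$ and $u_T\to\infty$ as $t\to\infty$, there is exactly one $t_*$. It is the temperature $t_*\approx0.6$ of Ref. [4].

The two roots of (4) tend to $1$ and $u_T$ as $\eta\to0$. The root near 1 is thus $u_B$. Equation (4) also gives
$$(u_1\pm u_2)^2=(c_T\pm u_0)^2+\eta\Theta^2,$$
$$(1-u_1^2)(1-u_2^2)=(1-c_T^2)(1-u_0^2)-\eta\Theta^2 .$$
These yield the estimates for $s$ and $h^2$ used above.

Let $S$ and $c_v$ be the entropy and heat capacity per unit volume. Differentiation of the Bose function gives
$$\|\varepsilon\|^2=tc_v,\qquad \langle\varepsilon,v_xp_x\rangle=tS,\qquad \langle\varepsilon,b\rangle=-tn\,\partial S/\partial n .$$
Therefore $u_T^2=tS^2/(q^2c_v)$, and $\eta\Theta^2=\eta t(S-n\,\partial S/\partial n)^2/c_v$ is the difference of the squared adiabatic and isothermal velocities. So (4) is Landau's equation, as used in Refs. [1,4].

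## IV. Properties of the collision operator

We write $X\asymp Y$ if $X/Y$ lies between positive constants, uniformly for $t\in J$.

**Lemma 1.** *One has $L=\nu^{1/2}(1-K)\nu^{1/2}$, where $\nu(p)\asymp p$, and $K$ is compact, self-adjoint and norm-continuous in $t$. The null space of $L$ is spanned by $\varepsilon$ and ${\bf p}$. With $\|\phi\|_\nu=\|\nu^{1/2}\phi\|$,*
$$\langle\phi,L\phi\rangle\ge C^{-1}\|P_\perp\phi\|_\nu^2 .\tag{13}$$

To compare different temperatures, we map $\nu^{1/2}\phi$ to $(w\nu)^{1/2}\phi\in L^2(d^3p)$.

*Proof.* The function $b=\varepsilon/(1+\sqrt{1+\varepsilon^2})$ is smooth and odd, and is increasing and concave for $\varepsilon>0$. If $\varepsilon_3\le1$, then
$$0\le b_1+b_2-b_3=-\int_0^{\varepsilon_1}\!\!\int_0^{\varepsilon_2}b''(x+y)\,dy\,dx\le C\varepsilon_1\varepsilon_2\varepsilon_3 .$$
If $\varepsilon_3\ge1$, the same combination is at most $\min(b_1,b_2)$, while the other two $b_i$ are bounded below. Hence $M^2\asymp b_1b_2b_3$.

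Since $\varepsilon(p)$ is strictly convex and $\varepsilon(0)=0$, each pair $\varepsilon_1,\varepsilon_2>0$ determines a nondegenerate momentum triangle. Using its sides and its orientation $R\in SO(3)$ as variables, (2) becomes
$$\langle\phi,L\phi\rangle=\int_0^\infty\!\!\int_0^\infty d\varepsilon_1d\varepsilon_2\,W\int dR\,|\phi(R{\bf p}_1)+\phi(R{\bf p}_2)-\phi(R{\bf p}_3)|^2,$$
$$W(\varepsilon_1,\varepsilon_2)=\frac{M^2}{64\pi^3t}\prod_{i=1}^3\frac{p_i/v_i}{\sinh(\varepsilon_i/2t)}\asymp\prod_{i=1}^3\min(\varepsilon_i,1)\,e^{-\varepsilon_i/2t}.$$
Here $dR$ is normalized, and we used $p/v=\varepsilon/\sqrt{1+\varepsilon^2}$. The diagonal terms have the weight
$$N(x)=2\int_0^\infty W(x,y)\,dy+\int_0^xW(y,x-y)\,dy\asymp xe^{-x/t}.$$
Dividing by $wp^2/(2\pi^2v)\asymp(1+p)e^{-\varepsilon/t}$ gives $\nu\asymp p$.

For angular momentum $l$, the cross terms give the radial kernel
$$K_l(x,y)=2\,\frac{W(\min(x,y),|x-y|)P_l(\cos\theta)-W(x,y)P_l(\cos\theta')}{\sqrt{N(x)N(y)}} .$$
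The angles $\theta,\theta'\in(0,\pi)$ are those between the momenta of energies $x$ and $y$ in the two triangles. With $m(x)=\min(x,1/x)$,
$$|K_l(x,y)|^2\le C\,m(x)m(y)\,e^{-|x-y|/t}.$$
This bound is integrable because $m\in L^2$. Each $K_l$ is therefore Hilbert-Schmidt. Its norm tends to zero as $l\to\infty$ by dominated convergence, since $P_l(\cos\theta)\to0$. Thus $K$ is compact. Dominated convergence for the two factors $W/\sqrt{NN}$ gives continuity in $t$, uniformly in $l$.

A null function satisfies $\phi_1+\phi_2=\phi_3$ almost everywhere, separately for each $l$.

- For $l=0$, Cauchy's equation gives $\phi\propto\varepsilon$.
- For $l=1$, the only linear relation among the three directions is ${\bf p}_1+{\bf p}_2={\bf p}_3$. So $\phi$ is linear in ${\bf p}$.
- For $l\ge2$, the harmonics restricted to the plane of the triangle include $e^{il\varphi}$, $e^{i(l-2)\varphi}$ and $e^{i(l-4)\varphi}$. Their values at three nonparallel directions form a nonsingular Vandermonde matrix. So $\phi=0$.

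The eigenvalue 1 of $K\le1$ thus has multiplicity four. By compactness and continuity it is isolated, uniformly on $J$. Finally, $P$ is bounded in $\|\cdot\|_\nu$, because $\nu^{-1/2}\varepsilon$ and $\nu^{-1/2}{\bf p}$ have finite norm. This proves (13). ∎

For $\mathrm{Im}\,z>0$, the form $z-v_x+iL/\kappa$ is bounded in the norm $\|\phi\|+\|\phi\|_\nu$, and its imaginary part is coercive. The Lax-Milgram theorem then defines $G$. It also defines the inverse $G_\perp$ of the same form restricted to $P\phi=0$.

Call $j$ a *current* if $Pj=0$ and $|j|\le Cp(1+p)^r$ for some $r$, with continuous dependence on $t$. Then $\|\nu^{-1/2}j\|<\infty$. By (13), $\langle j,L^{-1}j\rangle$ is finite, and it is positive unless $j=0$. The currents $j_1$ and $j_2$ are nonzero. So is $j_B$, which equals $A=b+p/v>0$ on the surface $v_x=1$. Hence $0<D,D_B<\infty$.

**Lemma 2.** *For currents $j,j'$, uniformly for $t\in J$ and bounded $z$ with $\mathrm{Im}\,z>0$,*
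$$\langle j',G_\perp j\rangle=-i\kappa\left[\langle j',L^{-1}j\rangle+o(1)\right]\qquad(\kappa\to0).$$

*Proof.* The function $y=(i/\kappa)G_\perp j$ satisfies
$$\langle\psi,Ly\rangle-i\kappa\langle\psi,(z-v_x)y\rangle=\langle\psi,j\rangle\qquad(P\psi=0).$$
Taking $\psi=y$ and the real part, (13) gives $\|y\|_\nu\le C$.

Now take $\psi=P_\perp\psi_0$, with $\psi_0$ continuous and compactly supported away from $p=0$. Such $\psi$ are dense in the norm $\|\cdot\|_\nu$ on $P\psi=0$. For each of them the second term is $O(\kappa)$, since $\|\nu^{-1/2}(z-v_x)\psi\|$ is bounded.

Along any sequence with $\kappa\to0$ and $t\to t_0$, every weak limit of $y$ therefore solves $Ly=j$ and $Py=0$ at $t_0$. This solution is unique. Pairing with $j'$ proves the claim. ∎

## V. Relation to standard two-fluid equations

We now prove parts (b) and (c). By axial symmetry, $\phi=\phi_1e_1+\phi_2e_2+\phi_\perp$ with $P\phi_\perp=0$. Put $j_b=P_\perp b$ and $b_0=\langle e_1,b\rangle$. Equations (1) are equivalent to
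$$\phi_\perp=G_\perp(z\rho j_b+\phi_1j_1+\phi_2j_2),$$
$$
\begin{aligned}
z\rho-\sigma V-\eta q\phi_2&=0,\\
zV-c_T^2\rho-\eta b_0\phi_1-\eta\langle j_b,\phi_\perp\rangle&=U,\\
z\phi_1-u_T\phi_2-\langle j_1,\phi_\perp\rangle&=zb_0\rho,\\
z\phi_2-u_T\phi_1-\langle j_2,\phi_\perp\rangle&=zqV .
\end{aligned}\tag{14}
$$
Setting $G_\perp=0$ gives the ideal two-fluid equations. Their solution is
$$g\chi=\frac{z^2-u_0^2}{(z^2-u_1^2)(z^2-u_2^2)},$$
whose denominator is the polynomial in (4).

*Part (b).* For $t$ away from $t_*$ and $z$ near 1, the matrix $z-Pv_xP$ has a bounded inverse. Let $G^0=P(z-Pv_xP)^{-1}P$. For sources $Y,Y'\in\{b,p_x\}$, expanding the last two equations of (14) to first order in $G_\perp$ gives
$$\langle Y',GY\rangle=\langle Y',G^0Y\rangle+\langle j_{Y'},G_\perp j_Y\rangle+O(\kappa^2),\qquad j_Y=P_\perp(Y+v_xG^0Y).$$
Here $j_Y$ is evaluated at the given $z$, and the pairing with $j_{Y'}$ is bilinear. At $z=1$ we have $j_A=j_B$ and $\langle A,G^0A\rangle-q^2=\Theta^2/(1-u_T^2)$. Lemma 2 then proves (9).

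Let $F^0$ denote $F$ with $G$ replaced by $G^0$. Equation (3) gives
$$F=F^0+2i\eta\kappa\,[D_B+o(1)],$$
$$F^0=\frac{(z^2-u_1^2)(z^2-u_2^2)}{z^2-u_T^2}=2(z-u_B)[1+o(1)].$$
In the upper half-plane, $|z-u_B+i\eta\kappa D_B|$ is at least $|z-u_B|$ and at least $\eta\kappa D_B$. Both errors are therefore relatively small. The numerator of (3) tends to 1, which proves (7).

*Part (c).* Cramer's rule for (14) gives $g\chi=\mathcal N/\mathcal D$. Both $\mathcal N$ and $\mathcal D$ are polynomials in $z$, $\eta$ and the matrix elements of $G_\perp$, which are $O(\kappa)$. Their values at $G_\perp=0$ were given above.

At $\eta=0$ the system is block triangular, with $\mathcal N=d$ and $\mathcal D=(z^2-1)d$. Here $d$ is the determinant of the last two equations in $\phi_1,\phi_2$. Parity gives $\langle j_1,L^{-1}j_2\rangle=0$, so Lemma 2 yields
$$d=z^2-u_T^2+2i\kappa\,[Dz+o(1)].$$
Every remaining monomial contains both $\eta$ and an element of $G_\perp$. Hence
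$$
\begin{aligned}
\mathcal N&=z^2-u_0^2+2i\kappa[D+o(1)],\\
\mathcal D&=(z^2-u_1^2)(z^2-u_2^2)+2i\kappa[D+o(1)](z^2-1)+O(\eta\kappa).
\end{aligned}
$$
Since $|z-u_0+i\kappa D|\ge\kappa D$, we have $\mathcal N=2(z-u_0+i\kappa D)[1+o(1)]$. Also, with $Q$ from (11),
$$\frac{\mathcal D}{(z+u_1)(z+u_2)}=Q+o(\kappa)|x|+O(\eta\kappa).$$

It remains to show that both errors are $o(|Q|)$. Because $h^2>0$ and $\mathrm{Im}\,x>0$,
$$\mathrm{Im}(Q/x)=\mathrm{Im}(x-h^2/x)+\Gamma\ge\Gamma .$$
Thus $|Q|\ge\kappa D|x|$, which controls the first error.

For the second, fix a large number $m_0$. If $|x|\ge m_0\eta$, then $\eta\kappa\le|Q|/(m_0D)$. If $|x|\le m_0\eta$, then eventually
$$|Q|\ge h^2-m_0\eta\,(|x|+|s|+\Gamma)\ge\eta\Theta^2/8 ,$$
so again $\eta\kappa=o(|Q|)$. As $m_0$ is arbitrary, (8) follows.

## VI. The crossover to the collisionless region

To prove part (a), put $\lambda=1/\kappa$. Consider any sequence $(z,t,\lambda)\to(1,t_0,\lambda_0)$ with $0\le\lambda_0<\infty$. We show that $G_{bb}$, $G_{bp}$ and $G_{pp}$ converge to limits that depend only on $(t_0,\lambda_0)$.

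Introduce the multiplication operators $R_0=(z-v_x+i\lambda\nu)^{-1}$ and $B=i\lambda\nu R_0$, and note that $|B|\le1$. For $Y,Y'\in\{b,p_x\}$, Lemma 1 gives
$$\langle Y',GY\rangle=\langle Y',R_0Y\rangle+i\left\langle\overline{\xi_{Y'}},K(1-BK)^{-1}\xi_Y\right\rangle,\qquad \xi_Y=(\lambda\nu)^{1/2}R_0Y .\tag{15}$$

In the first term the angular integrals are elementary:
$$\left|\int_{-1}^1\frac{\mu^r\,d\mu}{z+i\lambda\nu-v\mu}\right|\le C\left(1+\big|\ln|\mathrm{Re}\,z-v|\big|\right),\qquad r=0,1,2 .$$
Since $dv/dp\asymp\min(p,1)$, the set of $p$ with $|\mathrm{Re}\,z-v|<\delta\le1$ has length at most $C\delta^{1/2}$. The logarithm is therefore uniformly square integrable against the radial weights. The angular integrals converge for every $p>0$, because $v>1$. So the first term converges. It follows also that $\|\xi_Y\|^2\le-\mathrm{Im}\langle Y,R_0Y\rangle$ is bounded.

The function $B$ converges almost everywhere to a limit $B_0$. As $K$ is compact, $BK\to B_0K$ in norm. There are two cases.

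If $\lambda_0=0$, then $B_0=0$. The vectors $\xi_Y$ are bounded and tend to zero almost everywhere, so they tend to zero weakly. By compactness of $K$, the second term of (15) vanishes in the limit.

If $\lambda_0>0$, then $|\xi_Y|\le|Y|(\lambda\nu)^{-1/2}$, and $\xi_Y$ converges in norm. We need $1-B_0K$ to be invertible. A solution of $\psi=B_0K\psi$ obeys
$$(1-v_x)\nu^{-1}\psi=-i\lambda_0(1-K)\psi .$$
On pairing with $\psi$, the left side is real and the right side is imaginary. Hence $\langle\psi,(1-K)\psi\rangle=0$. This implies $(1-K)\psi=0$, then $(1-v_x)\psi=0$, and so $\psi=0$. The Fredholm alternative gives invertibility, and (15) converges.

This proves that $\Sigma$ exists and is continuous. We next check its sign. For $\lambda_0>0$, the function $\phi=GA$ converges in $\|\cdot\|_\nu$, and the limit satisfies
$$-2\,\mathrm{Im}\,\Sigma\ge\lambda_0\langle\phi,L\phi\rangle .$$
If the right side vanished, $\phi$ would be a collision invariant with $(1-v_x)\phi=A$. This is impossible on the surface $v_x=1$, where $A>0$. For $\lambda_0=0$,
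$$-\mathrm{Im}\,\Sigma(t,\infty)=\frac1{8\pi}\int_0^\infty dp\,\frac{p^2w}{v}\left(b+\frac pv\right)^2>0 .\tag{16}$$

On the compact parameter set of part (a), $\Sigma$ is thus bounded and $\mathrm{Im}\,\Sigma\le-C^{-1}$. Consequently $|z-1-\eta\Sigma|\asymp|z-1|+\eta$. Equation (3) gives
$$F=2(z-1)[1+o(1)]-2\eta[\Sigma+o(1)],$$
and (6) follows. This completes the proof of Theorem 1. ∎

As a check, (16) tends to $3\pi^3t^4/40$ for small $t$ and to $3t/32$ for large $t$. These are the known Landau damping coefficients [8].

## VII. Temperatures of order $T_{BEC}$ in the Hartree-Fock approximation

We return to the regime of GZ. We use the kinetic equations of Ref. [11], which include collisions with the condensate ($L_{12}$) and within the thermal cloud ($L_{22}$).

In this section $\hbar=m=k_BT=1$. The condensate density $n_c>0$ is fixed, and $\gamma=gn_c=c^2\to0$. Put $E=p^2/2+\gamma$, $f=(e^E-1)^{-1}$ and $w=f(1+f)$. With $\delta f=w(\phi-g\,\delta n_c)$, the linearized long-wavelength equations are
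$$
\begin{aligned}
z(\delta n_c+\delta\tilde n)&=n_cV+\langle p_x,\phi\rangle,\qquad \delta\tilde n=\langle1,\phi-g\,\delta n_c\rangle,\\
zV&=g\,\delta n_c+2g\,\delta\tilde n+U,\\
(z-p_x+iL/k)\phi&=z(g\,\delta n_c+p_xV).
\end{aligned}\tag{17}
$$
Here $L=L_{12}+L_{22}$. Both parts are nonnegative and rotation invariant, and both annihilate $E$ and ${\bf p}$. Up to numerical factors, their forms are
$$g^2n_c\iint_{p_1p_2\ge\gamma}dE_1dE_2\,f_1f_2(1+f_3)\int dR\,|\phi_1+\phi_2-\phi_3|^2$$
for $L_{12}$, and, on isotropic functions,
$$g^2\iiint dE_1dE_2dE_3\,\min_i p_i\;f_1f_2(1+f_3)(1+f_4)\,|\phi_1+\phi_2-\phi_3-\phi_4|^2$$
for $L_{22}$. In the first, $E_3=E_1+E_2$ and ${\bf p}_1\cdot{\bf p}_2=\gamma$. In the second, $E_1+E_2=E_3+E_4$.

**Theorem 2.** *Let $\zeta=\omega/ck$ satisfy $|\zeta|\le2$ and $\mathrm{Im}\,\zeta=\delta>0$. Put $\epsilon=\gamma^{1/4}|\ln\gamma|^{1/2}$. If $\gamma$ and $\epsilon/\delta^2$ are small, then uniformly in $k>0$,*
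$$g\chi=\frac{1+O(\epsilon/\delta^2)}{\zeta^2-1}.\tag{18}$$

Thus, at any relative resolution $\delta\gg\epsilon^{1/2}$, there is a line at $\omega=ck$ with its full weight at every collision rate. For $k\to0$ this line is second sound, since first sound lies at $\zeta\sim\gamma^{-1/2}$.

*Proof.* Let $G=(z-p_x+iL/k)^{-1}$, and define
$$\|Y\|_*^2=c\,\sup_\phi\frac{|\langle Y,\phi\rangle|^2}{\mathrm{Im}\,z\,\|\phi\|^2+\langle\phi,L\phi\rangle/k}.$$
The denominator is the imaginary part of the form of $G^{-1}$. It follows that
$$c\,|\langle Y',GY\rangle|\le\|Y'\|_*\|Y\|_*,\qquad \|Y\|_*^2\le\frac{\|Y\|^2}{\delta},\qquad \|L\psi/k\|_*^2\le\frac ck\langle\psi,L\psi\rangle .$$

For any real isotropic $\psi$, put $r=(1-\psi)p_x+z\psi+iL\psi/k$. Then $Gp_x=Gr-\psi$, and the symmetry of $G$ gives
$$
\begin{aligned}
G_{pp}&=\langle\bar r,Gr\rangle-z\|\psi\|^2-\frac ik\langle\psi,L\psi\rangle,\\
G_{1p}&=\langle1,Gr\rangle-\langle1,\psi\rangle .
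\end{aligned}\tag{19}
$$
We use two choices of $\psi$. Both satisfy $\|\psi\|^2\lesssim\|1\|^2\asymp\gamma^{-1/2}$, so that $\|z\psi\|_*^2\lesssim\gamma^{1/2}/\delta$. Set $E_0=\gamma^{1/2}$. The part of $(1-\psi)p_x$ with $E<E_0$ has squared norm at most $C\int_0^{E_0}E^{-1/2}dE\lesssim\gamma^{1/4}$.

*Case $g^2/k\le\epsilon$.* Take $\psi=\min(E/E_0,1)$, for which $(1-\psi)p_x$ vanishes above $E_0$. In both collision forms the product of Bose factors is at most $\prod_iE_i^{-1}$.

For $L_{12}$, take $E_1\le E_2$. The combination $\psi_1+\psi_2-\psi_3$ vanishes for $E_3\le E_0$ and otherwise lies in $[0,\psi_1]$. For $L_{22}$, order the energies as $E_1\le E_3\le E_4\le E_2$. We obtain
$$\frac{\langle\psi,L\psi\rangle}{g^2}\lesssim\int_0^\infty\frac{\psi_1^2\,dE_1}{E_1\max(E_1,E_0)}+\int_\gamma^\infty\frac{dE_1}{E_1^{1/2}}\int_{E_1}^\infty\frac{dE_3}{E_3}\int_{E_3}^\infty\frac{dE_4}{E_4^2}\lesssim\gamma^{-1/2}.$$
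Hence $(c/k)\langle\psi,L\psi\rangle\lesssim g^2/k\le\epsilon$.

*Case $g^2/k>\epsilon$.* Take $\psi=E/\bar E$, so that $L\psi=0$. Choose $\bar E\asymp1$ to make $j=(1-\psi)p_x\mathbf 1_{E>E_0}$ orthogonal to $p_x$. By rotation invariance, only functions $\phi=p_xy(E)$ matter in $\|j\|_*$.

For these, the orientation average in $L_{12}$ is $\frac13|{\bf p}_1(y_1-y_3)+{\bf p}_2(y_2-y_3)|^2$. Keep only $E_1\ge E_0$ and $E_2\ge1$. There ${\bf p}_1$ and ${\bf p}_2$ are almost perpendicular, and $f_1f_2p_1^2\ge e^{-E_3}$. Thus
$$\langle\phi,L\phi\rangle\gtrsim g^2I,\qquad I=\iint_{E\ge E_0,\;E'\ge E+1}e^{-E'}|y(E)-y(E')|^2\,dE\,dE' .$$
Let $y_0$ be the mean of $y$ on $[\frac12,1]$. Restricting $E$ to this interval gives $\int_2^\infty e^{-E}|y-y_0|^2dE\le2I$. Restricting $E'$ to $[3,4]$ then gives $\int_{E_0}^2|y-y_0|^2dE\lesssim I$. Since $j\perp p_x$, we may replace $y$ by $y-y_0$ in $\langle j,\phi\rangle$. The Schwarz inequality yields
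$$|\langle j,\phi\rangle|^2\lesssim I\int_{E_0}^\infty[p^3w(1+E)]^2e^E\,dE\lesssim I\,|\ln\gamma| .$$
Hence $\|j\|_*^2\lesssim ck|\ln\gamma|/g^2\le\epsilon$.

In both cases $\|r\|_*^2\lesssim\epsilon/\delta$, while $\|1\|_*^2\lesssim\gamma^{-1/2}/\delta$. Using (19), each of $gzG_{11}$, $gG_{1p}$, $zG_{pp}$ and $g\|1\|^2$ is $O(\epsilon/\delta)$.

Put $X=g\,\delta n_c$ and $Z=cV$, and let $\mathcal E$ stand for any term bounded by $C(\epsilon/\delta)(|X|+|Z|)$. Equations (17) reduce to
$$\zeta X=Z+\mathcal E,\qquad \zeta Z=X+U+\mathcal E,\qquad g\,\delta n=X+\mathcal E .$$
Since $|\zeta^2-1|\ge\delta$, solving them gives (18). ∎

## VIII. Concluding remarks

In a dilute gas the Bogoliubov line survives the whole crossover from collisionless to hydrodynamic behavior. It ends on second sound, as GZ proposed, both at fixed $k_BT/gn>t_*$ and at fixed $T/T_{BEC}$. Below $t_*$ it ends on first sound, as in liquid helium. The loss of the second sound peak found in Ref. [7] therefore does not persist at weak coupling and long wavelength.

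The two types of continuation are separated by the exceptional point (12). This bears on the search for the avoided crossing suggested in Ref. [5]. The usual condition $\omega\tau\ll1$ is not enough to observe it. Two separate peaks require $k<k_*/\sqrt2$, and hence $\omega\tau\lesssim(na^3)^{1/4}$.

The results are asymptotic statements about the kinetic equations (1) and (17). Theorem 1 gives no rate for its error, and $\Sigma$, $D$ and $D_B$ are specified through the collision operator rather than evaluated numerically. Theorem 2 bounds the width of the line but does not determine it. Neither theorem covers the critical region or the limit $t\to0$ at fixed gas parameter.
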